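# A short proof that there is a countable universal abelian *p*-group for purity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herzog and Mazari-Armida proved that every countable abelian $p$-group embeds purely in $\bigoplus_{n\ge1}\mathbb Z(p^n)^{(\aleph_0)}\oplus\mathbb Z(p^\infty)^{(\aleph_0)}$. We construct the embedding directly, with one character for each step of an ascending composition series. The proof uses only the divisibility of $\mathbb Z(p^\infty)$. Discarding redundant characters gives their refinement that the embedding into a direct summand can be made essential.

## 1. Introduction

All groups are abelian, $p$ is a prime, and "countable" includes "finite". A subgroup $A\le B$ is *pure* if $A\cap mB=mA$ for every integer $m\ge1$. A *pure embedding* is an injective homomorphism with pure image. The following theorem settles the case of countable $p$-groups in Fuchs' Problem 5.1 [2].

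**Theorem 1** (Herzog and Mazari-Armida [3]). *Every countable $p$-group embeds purely in the countable $p$-group*
$$U_p=\bigoplus_{n=1}^{\infty}\mathbb Z(p^n)^{(\aleph_0)}\oplus\mathbb Z(p^\infty)^{(\aleph_0)}.$$

### Previous work

There are two arguments in [3]. The first counts $p$-torsion pp-types and builds a model saturated for them. It shows that some countable universal group exists. The second identifies $U_p$. It uses Ziegler's pure-injective hulls of subsets, the structure theory of pure-injective groups, and a direct limit of hulls of finite subgroups. I know of no other proof in the literature.

A classical result of Łoś [6] (see [1, Lemma 30.3]) embeds every group purely in a direct *product* of cyclic and quasicyclic primary groups. It uses one coordinate for each failure of divisibility, and the product is uncountable in general. Kostana [5] recently revisited this embedding and also identified $\bigoplus_pU_p$ as the Fraïssé limit of the finitely cogenerated groups under pure embeddings. That description gives universality for unions of countable chains of finitely cogenerated pure subgroups. It does not cover reduced $p$-groups with nonzero elements of infinite height.

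For comparison, Theorem 1 can also be deduced from classical structure theory, as experts may have noticed. Put $G^1=\bigcap_{n<\infty}p^nG$ and let $D$ be a divisible hull of $G$. The diagonal map $G\to G/G^1\oplus D$ is a pure embedding. One then applies the classification of divisible groups and Prüfer's theorem that a countable $p$-group with no nonzero elements of infinite height is a direct sum of cyclic groups (see [4]). This deduction leaves the main work to Prüfer's theorem.

### What is new

The contribution is the self-contained proof in Section 2. It uses no model theory, no hulls and no structure theorem, not even the one for finite abelian groups.

We keep Łoś's idea of witnessing non-divisibility in a single coordinate. We also exhaust $G$ by finite subgroups, as in [3], taking steps of index $p$ as in the usual proof of Ulm's theorem [4]. The new observation is that **a single character witnesses all the new failures of divisibility at a given step, and it can be chosen to vanish on all earlier steps**. The vanishing is what turns the direct product into a direct sum.

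Section 3 is not needed for Theorem 1. It recovers from the same construction the refinements in [3, Lemma 4.7 and Corollary 4.9].

## 2. Proof of Theorem 1

Exponents range over $\{0,1,2,\dots,\infty\}$, and *multiplication by $p^\infty$ means multiplication by $0$*. Thus the subgroups $p^nA$ decrease from $p^0A=A$ to $p^\infty A=0$. For every $n\le\infty$ we regard $\mathbb Z(p^n)$ as the subgroup of $\mathbb Z(p^\infty)$ killed by $p^n$.

Integers prime to $p$ act invertibly on a $p$-group $A$. So a homomorphism $\varphi$ from $A$ to any group $B$ is a pure embedding if and only if
$$a\notin p^nA\ \Longrightarrow\ \varphi(a)\notin p^nB\qquad(a\in A,\ n\le\infty).\tag{1}$$
The case $n=\infty$ is injectivity.

We need one standard fact.

**Lemma.** *If $H$ is a subgroup of a countable $p$-group $G$ and $x\in G\setminus H$, then some homomorphism $G\to\mathbb Z(p^\infty)$ kills $H$ but not $x$.*

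*Proof.* Work in $G/H$. Send $x+H$ to an element of the same order, and extend one element at a time. If $\varphi$ is defined on a subgroup $B$ and $y$ has order $p^e$ modulo $B$, send $y$ to any $z\in\mathbb Z(p^\infty)$ with $p^ez=\varphi(p^ey)$. ∎

*Proof of Theorem 1.* Let $G$ be a countable $p$-group.

**Step 1: generators.** List the nonzero elements of $G$, replacing each element $g$ of order $p^e$ by the string $p^{e-1}g,\dots,pg,g$. Delete every term that lies in the subgroup generated by the earlier terms. This leaves a finite or infinite sequence $x_1,x_2,\dots$. With $F_0=0$ and $F_k=\langle x_1,\dots,x_k\rangle$, we have
$$G=\bigcup_kF_k,\qquad x_k\notin F_{k-1},\qquad px_k\in F_{k-1}.$$

**Step 2: the map.** Let $n_k$ be the least $n\le\infty$ such that
$$x_k\notin F_{k-1}+p^nG.$$
It exists because $n=\infty$ qualifies, and $n_k\ge1$. By the Lemma, choose $\chi_k\colon G\to\mathbb Z(p^\infty)$ that kills $F_{k-1}+p^{n_k}G$ but not $x_k$. Its values lie in $\mathbb Z(p^{n_k})$. An element of $F_j$ is killed by every $\chi_k$ with $k>j$, so we obtain a homomorphism
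$$\chi=(\chi_k)_k\colon G\longrightarrow L=\bigoplus_k\mathbb Z(p^{n_k}).$$
The group $L$ is isomorphic to a direct summand of $U_p$. It therefore suffices to check (1) for $\chi$.

**Step 3: purity.** Suppose $g\notin p^nG$. Let $k$ be least such that $g\in F_k+p^nG$. Then $k\ge1$, and with $H=F_{k-1}+p^nG$ we can write
$$g=rx_k+h,\qquad r\in\mathbb Z,\quad h\in H.$$
Since $g\notin H$ and $px_k\in H$, we have $x_k\notin H$ and $p\nmid r$. From $x_k\notin H$ we get $n_k\le n$, so $\chi_k$ kills $H$. Hence
$$\chi_k(g)=r\chi_k(x_k)\ne0.$$
But $p^n\mathbb Z(p^{n_k})=0$, so every element of $p^nL$ has $k$-th coordinate $0$. Thus $\chi(g)\notin p^nL$. ∎

Applying Theorem 1 to each primary component shows that every countable torsion group embeds purely in $\bigoplus_pU_p$. This is [3, Corollary 4.10].

## 3. Essential and elementary embeddings

Following [3], call a pure embedding $\psi\colon G\to M$ *essential* if a homomorphism $\theta\colon M\to N$ is a pure embedding whenever $\theta\psi$ is one.

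Keep the notation of Section 2. For a set $J$ of indices, put
$$L_J=\bigoplus_{j\in J}\mathbb Z(p^{n_j}),\qquad \chi_J=(\chi_j)_{j\in J}\colon G\to L_J.$$
Write $A[p]=\{a\in A:pa=0\}$.

**Theorem 2.** *There is a set $K$ of indices such that $\chi_K\colon G\to L_K$ is an essential pure embedding.*

*Proof.* Say that $J$ *suffices for* $F_k$ if $\chi_J(g)\notin p^nL_J$ whenever $n\le\infty$ and $g\in F_k\setminus p^nG$. This property persists when $J$ is enlarged. Put $K_0=\varnothing$ and
$$K_k=\begin{cases}K_{k-1}&\text{if }K_{k-1}\text{ suffices for }F_k,\\ K_{k-1}\cup\{k\}&\text{otherwise.}\end{cases}$$
Let $K=\bigcup_kK_k$, $M=L_K$ and $\psi=\chi_K$.

**The map $\psi$ is a pure embedding.** By (1), it is enough to show that $K_k$ suffices for $F_k$ for every $k$. This is trivial for $k=0$. Assume that $J=K_{k-1}$ suffices for $F_{k-1}$. If it suffices for $F_k$, there is nothing to prove. Otherwise $k\in K_k$, and we consider any pair $(g,n)$ with
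$$g\in F_k\setminus p^nG,\qquad\chi_J(g)\in p^nL_J.\tag{2}$$
If $g\in f+p^nG$ for some $f\in F_{k-1}$, then $f\notin p^nG$ and $\chi_J(f)\in p^nL_J$, contrary to the assumption on $J$. So $k$ is the least index with $g\in F_k+p^nG$. Step 3 gives
$$n_k\le n,\qquad\chi_k(g)\ne0.\tag{3}$$
Thus $\chi_k(g)\notin p^n\mathbb Z(p^{n_k})$ for every pair as in (2), and $K_k$ suffices for $F_k$.

**Each retained summand satisfies**
$$\mathbb Z(p^{n_k})[p]\subseteq\psi(G)+p^{n_k}M\qquad(k\in K),\tag{4}$$
where the left side is taken in the $k$-th summand of $M$. To see this, choose $(g,n)$ as in (2). By (2) and (3), the coordinates of $\psi(g)$ before $k$ are multiples of $p^{n_k}$. Those after $k$ vanish, since $g\in F_k$. The $k$-th coordinate is nonzero by (3), and is killed by $p$ since $pg\in F_{k-1}$. It therefore generates $\mathbb Z(p^{n_k})[p]$, which proves (4).

**The map $\psi$ is essential.** Let $\theta\colon M\to N$ be such that $\theta\psi$ is a pure embedding. We first check (1) for $\theta$ on $M[p]$.

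Let $s\in M[p]\setminus p^nM$, and let $m$ be the least $n_k$ among the indices $k$ at which $s$ has a nonzero coordinate. Then $s\notin p^mM$. Also $s\in p^jM$ for all $j<m$, so $m\le n$. By (4) we can write $s=\psi(g)+p^my$ with $g\in G$ and $y\in M$. Necessarily $g\notin p^mG$, so $\theta\psi(g)\notin p^mN$. Hence $\theta(s)\notin p^mN$, and in particular $\theta(s)\notin p^nN$.

The case $n=\infty$ shows that $\ker\theta$ has no element of order $p$, so $\theta$ is injective. Purity follows by the usual induction on the order of $a\in M$, for all finite $n$ at once. Suppose $a\ne0$ and $\theta(a)\in p^nN$. Then $\theta(pa)\in p^{n+1}N$, so by induction $pa=p^{n+1}b$ for some $b\in M$. The element $s=a-p^nb$ lies in $M[p]$, and $\theta(s)\in p^nN$. Hence $s\in p^nM$, and so $a\in p^nM$. ∎

The last refinement is a model-theoretic statement. For it we use two standard facts (see [7, Chapter 2]).

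* **(a)** Every group has an elementary extension $E$ that is pure-injective, meaning that homomorphisms into $E$ extend along pure embeddings.
* **(b)** If $A\le B\le E$ are pure inclusions and $A$ is elementarily equivalent to $E$, then $A$ is an elementary subgroup of $B$.

Fact (b) combines the monotonicity of the Baur–Monk invariants under pure embeddings with Sabbagh's theorem that a pure embedding between elementarily equivalent modules is elementary.

**Corollary 3** ([3, Corollary 4.9]). *Every countable $p$-group embeds elementarily in a direct summand of $U_p$.*

*Proof.* Take $\psi\colon G\to M$ from Theorem 2, and an elementary extension $E$ of $G$ as in (a). There is a homomorphism $\theta\colon M\to E$ such that $\theta\psi$ is the inclusion of $G$ in $E$, which is pure. By Theorem 2, $\theta$ is a pure embedding. By (b), $\psi$ is elementary. ∎
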